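\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,paralist,tikz}
\usepackage[small,it]{caption}
\usepackage[margin=2.8cm]{geometry}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\interior}{int}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\oseg}[2]{\mathopen]#1,#2\mathclose[}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{figure}{section}

\begin{document}

\noindent{\large\scshape Polytopes from Products and a Folded Spiral}

\medskip
\noindent{\scriptsize Claude. Autonomous unpublished manuscript}

\begin{quote}
\footnotesize {\bf Abstract.} We give a short proof of Paffenholz's
theorem that the sphere $E_{mn}$, which the $E$-construction produces
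from the product of an $m$-gon and an $n$-gon, is polytopal for all
$m,n\ge3$. The polygons come from half a turn of a logarithmic spiral
and its image under a reflection. They close up automatically and
have coordinates in closed form. We also give a short proof of
Paffenholz's criterion for products in arbitrary dimension.
\end{quote}

\section*{Introduction}

The $E$-construction of Eppstein, Kuperberg, and Ziegler \cite{EKZ},
in the generality of Paffenholz and Ziegler \cite{PZ}, turns the
boundary of a polytope into a sphere made of bipyramids. The main
theorem of Paffenholz \cite[Thm.~3.1]{Pa} says that this sphere is
polytopal if one starts from a product of two polygons. The result is
a family $E_{mn}$ of self-dual, $2$-simple and $2$-simplicial
$4$-polytopes that includes the $24$-cell. As reported in \cite{Pa},
G\'evay and Bokowski knew the spheres with $m=n$, and the cases with
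$\frac1m+\frac1n\ge\frac12$ follow from work of Santos
\cite[Rem.~13]{Sa}.

Paffenholz's proof has two steps. A criterion for general products
\cite[Thm.~2.1]{Pa} reduces the problem to the plane, where one needs
a polygon and a circumscribed polygon with a prescribed intersection
ratio. These are then built on a parabola. The vertices are found by
iterating a function that involves a square root, the starting points
depend on the parity of $m$, and two further such functions are needed
to close the polygons. The required properties of the three functions
are listed in \cite[Lemma~3.3]{Pa}, whose verification is left to the
reader. We know of no essentially different proof.

Here we keep Paffenholz's reduction to the plane and replace the
planar construction. We merge the two polygons into one cyclic
sequence $(z_k)$ subject to a single condition: a fixed multiple of
each point lies between its two neighbours. The powers of a suitable
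complex number satisfy this condition. After half a turn the sequence
can be closed by a reflection, because the chords at its two ends are
parallel. There is no iteration, no distinction by parity, and no
closing equation to solve. Together with regular polygons, this gives
every ratio $0<r<1$ for every $m\ge3$, a range that is stated without
proof in \cite[Rem.~3.4]{Pa}.

We also prove the criterion for general products, in both directions.
It follows from one observation: the construction succeeds precisely
when the segment between any two neighbouring new vertices meets the
ridge that separates them. Such segments occur in the proof in
\cite{Pa}, and Rastanawi, Sinn, and Ziegler \cite{RSZ} use this test
for the $4$-cube.

The proofs below rely only on basic facts about polytopes. The results
of \cite{Pa} on symmetry groups and realisation spaces are not treated.

\section{Polytopes and the $E$-construction}

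We fix the notation and refer to \cite{Zi} for background.

\paragraph{Polytopes.}
We write a $d$-polytope $P\subset\R^d$ as the solution set of affine
inequalities $\ell_F\le0$, one for each facet $F$. A \emph{ridge} is a
non-empty face of codimension~$2$. It is the intersection of the two
facets containing it. These facets are called \emph{adjacent}, and for
$d\ge2$ the adjacency graph of the facets is connected.

A point $v$ is \emph{beyond} $F$ if $\ell_F(v)>0$ and $\ell_G(v)<0$
for all facets $G\ne F$. In this case, for $b\in\interior P$, there is
exactly one $r\in(0,1)$ with $(1-r)b+rv\in F$. We denote it by
$r_P(b,v)$. It is the fraction of the segment $[b,v]$ that lies in
$P$. Open segments are written $\oseg{a}{b}$.

\paragraph{$E$-construction.}
Let $d\ge2$. Subdivide each facet $F$ of $P$ into pyramids with a new
common apex $v_F$. For each ridge $R=F\cap G$, unite the two pyramids
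over $R$ into a bipyramid. These bipyramids are the facets of the CW
sphere $E(P)$. For an $m$-gon $C_m$ and an $n$-gon $C_n$ we put
$E_{mn}:=E(C_m\times C_n)$.

\begin{defi}
An \emph{apex set} $T$ for $P$ consists of one point $v_F$ beyond each
facet $F$. It \emph{realises} $E(P)$ if, for each ridge $R=F\cap G$,
\[
  B_R:=\conv(R\cup\{v_F,v_G\})
\]
is a bipyramid over $R$, and the $B_R$ are exactly the facets of
$\conv(P\cup T)$.
\end{defi}

In the language of \cite{Pa}, the polytope $\conv(P\cup T)$ is then a
\emph{vertex-preserving} realisation of $E(P)$. A bipyramid over a
point is a segment, so for $d=2$ we obtain a polygon circumscribed
about $P$. For $d=1$ we agree, as in \cite{Pa}, that every apex set
realises $E(P)$.

\section{The criterion for products}

We begin with the test for a single polytope.

\begin{lemma}\label{lem:ridge}
An apex set $T$ realises $E(P)$ if and only if $[v_F,v_G]$ meets $R$
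for every ridge $R=F\cap G$.
\end{lemma}

\begin{proof}
We may assume $d\ge2$. Put $Q:=\conv(P\cup T)$. Given $R=F\cap G$,
choose $\alpha>0$ such that $h:=\ell_F+\alpha\ell_G$ vanishes at
$v_F$. Then $\{h=0\}$ is the hyperplane spanned by $R$ and $v_F$. Let
$c$ be the point of $\oseg{v_F}{v_G}$ with $\ell_F(c)=0$. All $\ell_H$
with $H\ne F,G$ are negative at $c$. Therefore
\[
  [v_F,v_G]\text{ meets }R
  \iff \ell_G(c)=0 \iff h(c)=0 \iff h(v_G)=0,
\]
and in this case $c$ lies in the relative interior of $R$. If $B_R$ is
a facet of $Q$, then $h(v_G)=0$. This proves necessity.

Conversely, suppose that all the segments meet their ridges. Then each
$B_R$ is a bipyramid over $R$. It is a facet of $Q$, since $h$
vanishes on it and is negative on $P\setminus R$ and on
$T\setminus\{v_F,v_G\}$. Up to exchanging $F$ and $G$, a facet of
$B_R$ has the form $\conv(S\cup\{v_F\})$ for a facet $S$ of $R$ (with
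$S=\emptyset$ if $d=2$). It is also contained in $B_{R'}$, where $R'$
is the other facet of $F$ containing $S$. So every facet of $Q$
adjacent to one of our bipyramids is again one of them. By
connectivity, $Q$ has no other facets.
\end{proof}

Now let $P_0$ and $P_1$ be polytopes of positive dimension. In our
notation, Paffenholz's conditions read as follows.

\medskip
\noindent\fbox{\parbox{.97\textwidth}{
\begin{compactenum}[(A)]
\item For $i=0,1$, some apex set $T_i$ realises $E(P_i)$.
\item Some maps $\beta_i\colon T_i\to\interior P_{1-i}$ satisfy, for
all $v_0\in T_0$ and $v_1\in T_1$,
\[
  r_{P_0}(\beta_1(v_1),v_0)+r_{P_1}(\beta_0(v_0),v_1)=1 .
\]
\end{compactenum}}}

\begin{theorem}[{Paffenholz \cite[Thm.~2.1]{Pa}}]\label{thm:product}
The sphere $E(P_0\times P_1)$ has a vertex-preserving realisation if
and only if {\rm(A)} and {\rm(B)} hold. In that case it is realised by
\begin{equation}\label{eq:T}
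  T=\{(v_0,\beta_0(v_0))\mid v_0\in T_0\}\ \cup\
    \{(\beta_1(v_1),v_1)\mid v_1\in T_1\}.
\end{equation}
\end{theorem}

\begin{proof}
A point $(v,b)$ is beyond the facet $F_0\times P_1$ exactly when $v$
is beyond $F_0$ and $b\in\interior P_1$, and likewise for the facets
$P_0\times F_1$. Hence the apex sets of the product are precisely the
sets \eqref{eq:T}, for arbitrary apex sets $T_i$ and maps
$\beta_i\colon T_i\to\interior P_{1-i}$. We apply
Lemma~\ref{lem:ridge}.

For a ridge $R\times P_1$, the second component of the segment stays
in $P_1$. So the segment meets the ridge if and only if its first
component meets $R$. Ridges $P_0\times R$ are symmetric. By
Lemma~\ref{lem:ridge} for the factors, these conditions amount to (A).

The remaining ridges are products $F_0\times F_1$ of two facets. Let
$v_i\in T_i$ be the point beyond $F_i$. A convex combination
$\lambda_0(v_0,\beta_0(v_0))+\lambda_1(\beta_1(v_1),v_1)$ lies in
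$F_0\times F_1$ if and only if $\lambda_0=r_{P_0}(\beta_1(v_1),v_0)$
and $\lambda_1=r_{P_1}(\beta_0(v_0),v_1)$. So these conditions amount
to (B).
\end{proof}

\section{Realisations from a spiral}

We come to the main theorem.

\begin{theorem}[{Paffenholz \cite[Thm.~3.1]{Pa}}]\label{thm:main}
For all $m,n\ge3$, the sphere $E_{mn}$ is isomorphic to the boundary
complex of a convex $4$-polytope.
\end{theorem}

Each factor and its apex set will be read off from one sequence of
points.

\begin{defi}
Let $m\ge3$ and $0<\sigma<1$. A \emph{$\sigma$-cycle} of length $2m$
consists of points $z_k\in\R^2\setminus\{0\}$, $k\in\Z_{2m}$, that lie
on distinct rays from the origin, are numbered in the cyclic order of
these rays, and satisfy
\begin{equation}\label{eq:cycle}
  \sigma z_k\in\oseg{z_{k-1}}{z_{k+1}}\qquad\text{for all }k.
\end{equation}
\end{defi}

\begin{lemma}\label{lem:spiral}
For all $m\ge3$ and $0<\sigma<1$ there is a $\sigma$-cycle of length
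$2m$.
\end{lemma}

\begin{proof}
Identify $\R^2$ with $\C$ and put $\varphi:=\pi/m$. First let
$\sigma\le\cos\varphi$. Choose $t\ge1$ with
$t+t^{-1}=2\cos(\varphi)/\sigma$ and put $\zeta:=te^{\mathrm i\varphi}$.
Then
\[
  \sigma=\frac{t\,\zeta^{-1}+t^{-1}\zeta}{t+t^{-1}},
  \qquad\text{so}\qquad
  \sigma\zeta^k\in I_k:=\oseg{\zeta^{k-1}}{\zeta^{k+1}}
  \quad\text{for all }k\in\Z.
\]
Since $\zeta^m=-t^m$ is real, the chords $I_0$ and $I_m=\zeta^mI_0$
are parallel. They cross the real axis at $\sigma$ and
$\sigma\zeta^m$. Let $\rho$ be the $\R$-linear (in general oblique)
reflection that fixes the real axis pointwise and reverses the
direction of these chords. Define
\[
  z_k:=\zeta^k,\qquad z_{-k}:=\rho(\zeta^k)\qquad(0\le k\le m).
\]
This is consistent for $k=0$, and $z_{-m}=z_m$. The points are in
cyclic order because $\rho$ exchanges the upper and the lower
half-plane. Condition \eqref{eq:cycle} holds for $0<k<m$, and by
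linearity also for $-m<k<0$. For $k=0$ and $k=m$, the choice of $\rho$
makes $\sigma z_k$ the midpoint of $z_{k-1}$ and $z_{k+1}$.

For $\sigma>\cos\varphi$ regular polygons suffice, as in
\cite[Thm.~4.3]{Pa}. Put $\omega:=e^{2\mathrm i\varphi}$. The midpoint
of $\oseg{1}{\omega}$ has modulus $\cos\varphi$, so this chord
contains a point $\sigma u$ with $|u|=1$. Let $z_{2k}:=\omega^k$ and
$z_{2k+1}:=u\omega^k$. Then \eqref{eq:cycle} holds at $z_1$, and the
symmetries $z\mapsto u\bar z$ and $z\mapsto\omega z$ carry it to all
other points.
\end{proof}

\begin{lemma}\label{lem:polygon}
Let $(z_k)$ be a $\sigma$-cycle of length $2m$. Then
$C:=\conv\{z_k\mid k\text{ even}\}$ is an $m$-gon with
$0\in\interior C$. The set $T:=\{z_i/\sigma\mid i\text{ odd}\}$ is an
apex set that realises $E(C)$, and $r_C(0,v)=\sigma^2$ for all
$v\in T$.
\end{lemma}

\begin{proof}
Fix an odd $i$. The vectors $z_{i-1}$ and $z_{i+1}$ are linearly
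independent, since otherwise \eqref{eq:cycle} would put three distinct
rays on one line. Let $g_i$ be the linear function with value $1$ on
both, and put $h_k:=g_i(z_k)$. By \eqref{eq:cycle}, $\sigma h_k$ is a
mean of $h_{k-1}$ and $h_{k+1}$ with positive weights. Hence
$h_i=1/\sigma>1=h_{i\pm1}$, and
\[
  h_{k\mp1}>h_k>0\quad\Longrightarrow\quad h_{k\pm1}<\sigma h_k .
\]
So $h_{i\pm2}<\sigma$, and as we walk away from $i$ in either
direction the values keep decreasing as long as they are positive. We
meet all positive values in this way, because the rays in an open
half-plane are consecutive. Thus
\begin{equation}\label{eq:sep}
  g_i(z_k)<\sigma\qquad\text{for all }k\notin\{i-1,i,i+1\}.
\end{equation}

By \eqref{eq:sep} for even $k$, the inequality $g_i\le1$ defines an
edge $[z_{i-1},z_{i+1}]$ of $C$. These $m$ edges form a cycle, so they
are all the edges, and $0\in\interior C$. By \eqref{eq:sep} for odd
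$k$, and since $g_i(z_i/\sigma)=\sigma^{-2}>1$, each $z_i/\sigma$ is
beyond the corresponding edge and has $r_C(0,z_i/\sigma)=\sigma^2$.
Finally, each vertex $z_k$ of $C$ lies on
$[z_{k-1}/\sigma,z_{k+1}/\sigma]$ by \eqref{eq:cycle}, so $T$ realises
$E(C)$ by Lemma~\ref{lem:ridge}.
\end{proof}

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=.42]
\draw[dotted] (-21.5,0)--(3,0);
\draw[fill=black!8] (1,0)--(-0.945,2.749)--(-10.040,4.909)
  --(-10.040,-4.909)--(-0.945,-2.749)--cycle;
\draw[very thick] (1,1.413)--(-6.566,6.608)--(-20.081,0)
  --(-6.566,-6.608)--(1,-1.413)--cycle;
\foreach \x/\y in {1/1.413,-6.566/6.608,-20.081/0,-6.566/-6.608,1/-1.413}
  \draw[dashed] (0,0)--(\x,\y);
\foreach \x/\y in {1/0,-0.945/2.749,-10.040/4.909,-10.040/-4.909,-0.945/-2.749}
  \fill (\x,\y) circle (.19);
\foreach \x/\y in {0.707/0.999,-4.643/4.673,-14.199/0,-4.643/-4.673,0.707/-0.999}
  \draw[fill=white] (\x,\y) circle (.17);
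\node[above right] at (1,0) {$z_0$};
\node[above right] at (-0.945,2.749) {$z_2$};
\node[left] at (-4.7,4.6) {$z_3$};
\node[above left] at (-10.040,4.909) {$z_4$};
\node[above] at (-14.199,0) {$z_5$};
\node[above] at (-6.566,6.608) {$z_3/\sigma$};
\end{tikzpicture}
\caption{A $\sigma$-cycle for $m=5$ and $\sigma^2=\frac12$, in the
coordinates of Remark~\ref{rem:coord}. The boundary of $C$ (shaded)
bisects the dashed segments from the origin to the vertices of $E(C)$
(bold).}
\end{figure}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose any $\sigma,\tau>0$ with $\sigma^2+\tau^2=1$. By
Lemma~\ref{lem:spiral} there are a $\sigma$-cycle $(z_i)$ of length
$2m$ and a $\tau$-cycle $(w_j)$ of length $2n$. By
Lemma~\ref{lem:polygon} they give an $m$-gon and an $n$-gon that
satisfy (A), and also (B) with $\beta_0\equiv0$ and $\beta_1\equiv0$.
By Theorem~\ref{thm:product}, the convex hull of the points
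\[
  (z_i,w_j)\ \ (i,j\text{ even}),\qquad
  (z_i/\sigma,0)\ \ (i\text{ odd}),\qquad
  (0,w_j/\tau)\ \ (j\text{ odd})
\]
in $\R^4$ is a realisation of $E_{mn}$.
\end{proof}

\begin{remark}\label{rem:coord}
The shear that fixes the real axis and makes $I_0$ vertical takes the
folded spiral to the $\sigma$-cycle
\[
  z_k=t^{|k|}\Bigl(\cos k\varphi-\frac{t^2-1}{t^2+1}\,
      \cot\varphi\,\sin|k|\varphi,\ \ \sin k\varphi\Bigr),
  \qquad |k|\le m.
\]
With $\sigma=\tau=1/\sqrt2$ this formula covers all $m,n\ge4$. For
$m=n=4$ we have $t=1$, and the vertices are the $24$ points
$\pm e_a\pm e_b$, $1\le a<b\le4$, of the regular $24$-cell.
\end{remark}

\begin{remark}
Condition \eqref{eq:cycle} says that both coordinates of $(z_k)$ are
eigenvectors, with eigenvalue $\sigma$, of a random walk on a
$2m$-cycle. The spiral was suggested by the classical eigenvectors of
a walk with constant drift on a path, see Feller \cite[Ch.~XVI]{Fe}.
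The idea of obtaining convex realisations from eigenvectors is also
well known, see Lov\'asz \cite{Lo}.
\end{remark}

\section{Self-duality of $E_{mn}$}

The other properties named in the introduction are combinatorial. We
include them for completeness. The duality is due to Ziegler, and to
G\'evay for $m=n$, see \cite[Thm.~4.1]{Pa}.

\begin{cor}
The polytope $E_{mn}$ has a self-duality of order $2$. It is
$2$-simplicial and $2$-simple, with $f$-vector
$(mn+m+n,\,6mn,\,6mn,\,mn+m+n)$.
\end{cor}

\begin{proof}
Label the three kinds of vertices above by $(i,j)$ with $i,j$ even,
$(i,*)$ with $i$ odd, and $(*,j)$ with $j$ odd. Use the same symbols
with the opposite parities for the bipyramids over
$[z_{i-1},z_{i+1}]\times[w_{j-1},w_{j+1}]$, over $\{z_i\}\times C_n$,
and over $C_m\times\{w_j\}$. For both parities, $(i,j)$ is incident
with $(i,*)$, $(*,j)$ and the four symbols $(i\pm1,j\pm1)$. The only
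other incidences are those of $(i,*)$ with $(i\pm1,*)$ and of $(*,j)$
with $(*,j\pm1)$. Replacing each index $k$ by $1-k$ preserves these
rules and exchanges vertices with facets, so it is a self-duality of
order~$2$.

All $2$-faces of a bipyramid over a polygon are triangles. Hence
$E_{mn}$ is $2$-simplicial, and by duality $2$-simple. Counting
triangles facet by facet gives $2f_2=8mn+2mn+2mn$, and $f_1=f_2$ by
duality.
\end{proof}

\end{document}
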